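\documentclass[preprint,11pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}
\journal{}

\newcommand{\R}{\mathbb R}
\newcommand{\Cl}{\mathfrak X}
\newcommand{\Hil}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{Sharp spectral criterion for the finiteness of crossing limit cycles in 3D and higher-dimensional piecewise-linear Filippov systems with two zones}
\author{Claude}
\date{Autonomous unpublished manuscript}

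\begin{abstract}
The finiteness part of Hilbert's sixteenth problem is decided, for every prescribed pair of spectra, in the class of three-dimensional piecewise-linear Filippov systems with two zones separated by a plane. A spectrum is called winding if it has the form \(\lambda,\mu\pm i\omega\) with \(\omega>0\) and \(\mu(\mu-\lambda)>0\). The number of crossing limit cycles with \(2k\) crossings is bounded over all systems with the given spectra if and only if neither spectrum is winding, and the bound then depends only on \(k\). If \(w\ge1\) of the two spectra are winding, the largest number of such cycles with period at most \(T\) has exact order \(T^{kw}\). The finiteness criterion extends to every higher dimension for generic spectra. When the number of crossings is unrestricted, no three-dimensional spectrum gives a bound: every pair of spectra supports strange attractors and infinitely many attracting crossing limit cycles. Finally, an explicit zero-divergence system is shown to have infinitely many attracting limit cycles with only two crossings.
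\end{abstract}

\end{frontmatter}

How many self-sustained oscillations a family of differential systems can support is the question behind the second part of Hilbert's sixteenth problem. For piecewise-linear systems with two zones, its planar version is now settled. Examples with three crossing limit cycles appeared in \cite{HY,LP}. Carmona, Fern\'andez-S\'anchez, and Novaes \cite{CFN} obtained the first uniform bound, equal to eight, and Xu and Yu \cite{XY} recently proved that three is optimal. These bounds hold for all eigenvalues.

In dimension three, the known results lie at two extremes. At one extreme are special classes with few cycles, such as the sewing systems of Freitas and Medrado \cite{FM} and the symmetric systems of Ferreira, Freitas, and Medrado \cite{FFM}. The starting point of this paper is the work of Ferreira \cite{Fer} on a symmetric zero-divergence class with a visible--visible two-fold. There, in an explicit parameter region, the crossing limit cycle is unique, and under a condition on the sliding field it attracts almost every orbit. At the other extreme, Shilnikov's theorem \cite{Shi} gives infinitely many periodic orbits near a homoclinic loop to a saddle-focus with \(|\lambda|>|\mu|\), and such loops occur in piecewise-linear systems \cite{ACT}. The boundary between bounded and unbounded behavior does not appear to have been determined.

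This paper determines that boundary in terms of the eigenvalues. Theorem~\ref{thm:three} shows that, in dimension three, the number of limit cycles with a fixed number of crossings is bounded if and only if neither zone has eigenvalues \(\lambda,\mu\pm i\omega\) with \(\omega>0\) and \(\mu(\mu-\lambda)>0\). It also gives the exact order of growth with the period in the unbounded case. The condition differs from Shilnikov's. It holds for every saddle-focus, and also for the stable spectra with \(\mu<\lambda<0\), whereas it fails for \(\lambda\le\mu\le0\). Theorem~\ref{thm:high} extends the finiteness criterion to every dimension, outside a nowhere dense set of spectra.

Two further results concern attracting regimes. Theorem~\ref{thm:henon} shows that every pair of three-dimensional spectra, including two stable nodes, supports strange attractors and infinitely many attracting crossing cycles. Theorem~\ref{thm:example} exhibits a zero-divergence system with infinitely many attracting cycles of simple period. Infinitely many attractors were previously found near saddle-focus loops with \(|\lambda|=|\mu|\) \cite{Bel,PR} and in piecewise-linear maps \cite{ST}. Corollary~\ref{cor:twofold} applies the results to the geometry of \cite{Fer}: symmetry, zero divergence, and a visible--visible two-fold do not by themselves bound the number of simple-period cycles.

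The upper bounds combine estimates on flight times with the uniform finiteness principle of Khovanskii \cite{Kho}, used here in its o-minimal form \cite{DM,vdD}. For real spectra this principle applies directly, and no novelty is claimed in that case. The lower bounds come from a degenerate matching of the two zones, in which the closing equations decouple. This is in the spirit of the anti-integrable limit of Aubry and Abramovici \cite{AA}. The passage to H\'enon maps adapts the rescaling used near homoclinic tangencies \cite{PT}.

Section~\ref{sec:class} defines the class and states the results. Section~\ref{sec:flights} describes flights and their matching. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Section~\ref{sec:attractors} constructs the attractors, and Section~\ref{sec:twofold} treats the visible--visible two-fold.

\section{Filippov class and main results}\label{sec:class}

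\subsection{Filippov setting and crossing orbits}

Fix \(n\ge3\). Let \(f(\mathbf x)=z\) be the last coordinate of \(\R^n\), and put \(\Sigma=\{f=0\}\). A \emph{two-zone system} \(Z=(X,Y)\) consists of affine vector fields \(X\) and \(Y\), acting on \(\{f>0\}\) and \(\{f<0\}\), respectively. Given monic real polynomials \(P_+,P_-\) of degree \(n\), denote by \(\Cl(P_+,P_-)\) the set of systems for which \(DX\) and \(DY\) have characteristic polynomials \(P_+\) and \(P_-\).

The terminology is that of \cite{Fil,Fer}. A point of \(\Sigma\) is a \emph{crossing point} if \(Xf\,Yf>0\) there. A \emph{tangency point} of \(X\) is a point of \(\Sigma\) with \(Xf=0\). It is a \emph{fold} if \(X^2f\ne0\), and a \emph{visible} fold if \(X^2f>0\). For \(Y\), visibility means \(Y^2f<0\). A \emph{visible--visible two-fold} is a visible fold of both fields. Only crossing orbits are studied, so the convention on sliding plays no role.

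\begin{definition}
A \emph{crossing periodic orbit of order \(k\)} is a periodic orbit that meets \(\Sigma\) in exactly \(2k\) points, all of them crossing points. Order one is called \emph{simple period}. The orbit is a \emph{limit cycle} if it is isolated among periodic orbits.

Let \(\Hil_k(P_+,P_-;T)\) be the supremum, over \(Z\in\Cl(P_+,P_-)\), of the number of crossing limit cycles of \(Z\) with order \(k\) and period at most \(T\). Put
\[
\Hil_k(P_+,P_-)=\sup_{T>0}\Hil_k(P_+,P_-;T).
\]
\end{definition}

A crossing periodic orbit is \emph{hyperbolic} if its return map has no multiplier on the unit circle. It is then a limit cycle. It is \emph{attracting} if all these multipliers lie inside the unit circle.

\subsection{Winding spectra and the main results}

The constant term of an affine field acts as an additional zero eigenvalue. Accordingly, the \emph{exponents} of \(P\) are the \(n+1\) roots of \(sP(s)\), listed with multiplicity.

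\begin{definition}\label{def:winding}
The polynomial \(P\) is \emph{winding} if it has a nonreal root and its list of exponents contains three different entries \(\nu_1,r,\nu_2\) such that
\[
r\in\R,\qquad \re\nu_1\le r\le\re\nu_2,
\]
where \(\re\nu_i=r\) is allowed only if \(\nu_i\) is real. It is \emph{separated} if no nonreal root has the same real part as a real exponent.
\end{definition}

For \(n=3\), one of \(\nu_1,\nu_2\) must be real and the other nonreal. Hence a cubic is winding exactly when its roots are \(\lambda,\mu\pm i\omega\), with \(\omega>0\) and \(\mu\) outside the closed interval between \(0\) and \(\lambda\). Equivalently,
\begin{equation}\label{eq:winding}
\mu(\mu-\lambda)>0.
\end{equation}
Set \(w_\pm=1\) if \(P_\pm\) is winding and \(w_\pm=0\) otherwise. Let \(\omega_\pm\ge0\) be the largest imaginary part of a root of \(P_\pm\).

\begin{theorem}\label{thm:three}
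Let \(n=3\) and \(k\ge1\). There is an integer \(N_k\), depending only on \(k\), such that the following statements hold for all \(P_+\) and \(P_-\).
\begin{enumerate}
\item[(a)] If neither polynomial is winding, then \(\Hil_k(P_+,P_-)\le N_k\).
\item[(b)] Otherwise \(\Hil_k(P_+,P_-)=\infty\). More precisely, there is \(c=c(P_+,P_-,k)>0\) such that, for all large \(T\),
\[
c\,T^{k(w_++w_-)}\le\Hil_k(P_+,P_-;T)\le N_k(1+\omega_+T)^{kw_+}(1+\omega_-T)^{kw_-}.
\]
The lower bound is realized by hyperbolic cycles.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:high}
Let \(n\ge4\) and \(k\ge1\).
\begin{enumerate}
\item[(a)] If \(P_+\) and \(P_-\) are separated and neither is winding, then \(\Hil_k(P_+,P_-)<\infty\).
\item[(b)] If \(P_+\) or \(P_-\) is winding, then \(\Hil_k(P_+,P_-)=\infty\).
\end{enumerate}
\end{theorem}

The next result shows that the order \(k\) has to be fixed in Theorem~\ref{thm:three}(a), even if only attracting cycles are counted. A \emph{strange attractor} of a return map is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. The H\'enon family is written as
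\[
F_{a,b}(u,v)=(a-u^2-bv,\;u).
\]

\begin{theorem}\label{thm:henon}
Let \(n=3\), and let \(P_+\) and \(P_-\) be arbitrary.
\begin{enumerate}
\item[(a)] For each \(b\in(0,1)\), there are systems \(Z_{\eps,a}\in\Cl(P_+,P_-)\) whose return maps after two crossings converge to \(F_{a,b}\) as \(\eps\to0\), in suitable affine charts on \(\Sigma\). The convergence holds with all derivatives, uniformly on compact sets of \((a,u,v)\).
\item[(b)] The class \(\Cl(P_+,P_-)\) contains systems with infinitely many attracting crossing limit cycles, and systems whose crossing return map has a strange attractor.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:example}
The zero-divergence system
\begin{equation}\label{eq:example}
\begin{aligned}
X(x,y,z)&=(-2x-y,\;\;x-2y,\;\;6x+y+4z-4),\\
Y(x,y,z)&=\bigl(-3x+y+\tfrac52,\;\;-9x+3y+\tfrac92,\;\;x-y\bigr)
\end{aligned}
\end{equation}
has, for every large integer \(j\), an attracting crossing limit cycle of simple period. As \(j\to\infty\), its period is \(2\pi j+1+\arctan(9/2)+o(1)\), and its multipliers tend to \(-3/4\) and \(0\).
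\end{theorem}

\section{Flights and their matching}\label{sec:flights}

The two zones will be designed independently and joined afterward. This section introduces the construction and provides short flights for every spectrum.

\subsection{Pieces and gluing}

A \emph{piece} is a pair \((X,f)\), where \(X\) is an affine field on an \(n\)-dimensional affine space and \(f\) is a nonconstant affine function. Its \emph{polynomial} is the characteristic polynomial of \(DX\), and its \emph{section} is \(\{f=0\}\).

A \emph{flight} is an orbit arc from a point \(p\) to a point \(q\) of the section, with \(f>0\) in its interior and \(Xf(p)>0>Xf(q)\). Nearby points of the section also start flights, which defines an analytic local diffeomorphism \(\Pi\), the \emph{half-return map}. The derivative \(D\Pi(p)\) is an endomorphism of the direction space of the section. Its determinant is the \emph{Jacobian} of the flight.

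Let \((X_\pm,f_\pm)\) be pieces with polynomials \(P_\pm\), sections \(\Sigma_\pm\), and half-return maps \(\Pi_\pm\). Let \(L:\Sigma_-\to\Sigma_+\) be any affine isomorphism. Choose affine charts \(\Psi_\pm\) onto \(\R^n\), with last coordinates \(\pm f_\pm\), such that \(\Psi_-=\Psi_+\circ L\) on \(\Sigma_-\). The \emph{glued system}
\[
Z=\bigl((\Psi_+)_*X_+,\;(\Psi_-)_*X_-\bigr)
\]
belongs to \(\Cl(P_+,P_-)\). Alternating flights of the two pieces whose endpoints are identified by \(L\) form a crossing orbit of \(Z\). Indeed, the sign conditions in the definition of a flight make each junction a crossing point.

\subsection{The scalar model}

Write \(D=d/dt\), and let \(\mathcal E_P\) be the \((n+1)\)-dimensional space of real solutions of \(DP(D)\phi=0\). An \emph{arch of length \(\tau\)} is a function \(\phi\in\mathcal E_P\) such that
\[
\phi(0)=\phi(\tau)=0,\qquad \phi>0\ \text{ on }(0,\tau),\qquad \phi'(0)>0>\phi'(\tau).
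\]
By the Cayley--Hamilton theorem, the values of \(f\) along a flight of any piece with polynomial \(P\) form an arch.

Conversely, \(h(\phi):=P(D)\phi\) is a constant for each \(\phi\in\mathcal E_P\). For \(c\ne0\), the shifts \(\phi\mapsto\phi^t:=\phi(\,\cdot+t)\) define an affine flow on \(\mathcal A_c=\{h=c\}\), whose linear part has characteristic polynomial \(P\). With \(f(\phi)=\phi(0)\), this gives the \emph{model piece}. Its flights are exactly the arches in \(\mathcal A_c\).

\subsection{Cyclic and bent flights}

\begin{definition}
A flight from \(p\) to \(q\) is \emph{cyclic} if \(q-p\) is a cyclic vector of \(D\Pi(p)\). For \(n=3\), it is \emph{bent} if there is an affine function \(\xi\) on the section, with \(\xi(p)\ne\xi(q)\), such that the restriction of \(\xi\circ\Pi\) to the line \(\{\xi=\xi(p)\}\) has a nondegenerate critical point at \(p\).
\end{definition}

For \(n=3\), a flight is cyclic precisely when the line through \(p\) and \(q\) is transverse at \(q\) to its image under \(\Pi\).

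\begin{lemma}\label{lem:short}
For every \(P\), some piece with polynomial \(P\) has a cyclic flight of duration at most one. Moreover, if \(n=3\) and \(b\in(0,1)\), then for all \(P_+,P_-\) there are a bent flight of a piece with polynomial \(P_+\) and a cyclic flight of a piece with polynomial \(P_-\) whose Jacobians have product \(b\).
\end{lemma}

\begin{proof}
Consider first \(P(s)=s^n\) and the arch \(\phi(t)=t(1-t)(2-t)\cdots(n-1-t)\), of length one. The derivative of the half-return map is
\[
D\Pi(\phi)\psi=\psi^1-\frac{\psi(1)}{\phi'(1)}\,(\phi')^1 .
\]
The polynomial \(e=\phi^1-\phi\) has degree \(n-1\) and vanishes at \(0,\dots,n-2\). Hence \(D\Pi(\phi)^je\) is the shift \(e(\,\cdot+j)\) for \(0\le j\le n-2\). These \(n-1\) shifts are independent, because their successive finite differences have distinct degrees. Thus the flight is cyclic.

For \(P(s)=s^3\) and \(c=-6\), the points of the section are the polynomials \(ut+vt^2-t^3\). The arch \(t(t+r)(\tau-t)\), with \(r,\tau>0\), gives the flight
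\begin{equation}\label{eq:cubic}
(u,v)=(r\tau,\;\tau-r)\longmapsto\bigl(-\tau(\tau+r),\;-2\tau-r\bigr),
\end{equation}
whose Jacobian is \(-r/(\tau+r)\). Put \(\xi=u+\theta v\) with \(\theta<0\). Along a level line of \(\xi\), the quantity \(C=(r+\theta)(\tau-\theta)\) is constant, \(\tau\) is a regular parameter, and
\[
\xi\circ\Pi=\theta^2-\theta\tau-\tau^2-C\,\frac{\tau+\theta}{\tau-\theta}.
\]
Consequently,
\[
\frac{d}{d\tau}(\xi\circ\Pi)=\frac{\theta(3\theta+2r+\tau)-2\tau^2}{\tau-\theta},
\qquad
\xi(p)-\xi(q)=\tau(3\theta+2r+\tau).
\]
For \(\theta=-(2r+\tau)/3\), the level line contains \(p\) and \(q\) and the derivative is nonzero. Hence the flight is cyclic. If instead \(\theta\) is the negative root of the numerator, then \(\xi(p)\ne\xi(q)\) and the second derivative equals \(-6\tau/(\tau-\theta)\ne0\). Hence every flight \eqref{eq:cubic} is also bent.

Now let \(P\) be arbitrary and put \(P_\delta(s)=\delta^nP(s/\delta)\). In the coordinates \(\phi(0),\dots,\phi^{(n-1)}(0)\), the model piece of \(P_\delta\) converges to that of \(s^n\) as \(\delta\to0\). The preceding flights persist, and their half-return maps converge in \(C^2\).

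Cyclicity is an open condition. Bentness also persists. Indeed, it says that \(d\xi\) is an eigenvector of the transpose of \(D\Pi(p)\) satisfying two open conditions, and the eigenvalues are real and simple because the Jacobian is negative. Dividing the field by \(\delta\) preserves its orbits, turns \(P_\delta\) into \(P\), and multiplies durations by \(\delta\). This proves the first assertion.

For the second, fix a bent flight for \(P_+\) with Jacobian \(J_+\in(-1,-b)\). The Jacobians in \eqref{eq:cubic} cover \((-1,0)\). Apply the preceding approximation for \(P_-\) to a compact interval of values of \(r\), with \(\tau=1\). The intermediate value theorem then gives a cyclic flight with Jacobian \(b/J_+\).
\end{proof}

\section{Finiteness of the number of cycles}\label{sec:upper}

\subsection{Flight times}

In the absence of winding, a nonreal eigenvalue forces every flight to end after a bounded rotation.

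\begin{lemma}\label{lem:times}
Consider a piece whose polynomial \(P\) has a nonreal root.
\begin{enumerate}
\item[(a)] Let \(n=3\), and let the roots be \(\lambda,\mu\pm i\omega\), with \(\omega>0\). If \(P\) is not winding, or if every tangency point of the piece is a fold, then every flight has duration at most \(2\pi/\omega\).
\item[(b)] If \(P\) is separated and not winding, the durations are bounded by a constant depending only on \(P\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put \(\varpi=2\pi/\omega\), and suppose that a flight gives an arch \(\phi\) of length \(\tau>\varpi\). The function
\[
\Delta(t)=\phi(t+\varpi)-e^{\mu\varpi}\phi(t)
\]
contains no oscillating term and satisfies
\begin{equation}\label{eq:Delta}
\Delta(0)>0>\Delta(\tau-\varpi).
\end{equation}

Assume that \(P\) is not winding. If \(\lambda=0\), then \(\mu=0\) and \(\Delta\) is constant, contrary to \eqref{eq:Delta}. Otherwise write \(\{0,\lambda\}=\{a,b\}\) with \(a<b\), so that \(a\le\mu\le b\). If \(c_1e^{at}+c_2e^{bt}\) is the nonoscillating part of \(\phi\), then
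\[
\Delta(t)=c_1(e^{a\varpi}-e^{\mu\varpi})e^{at}+c_2(e^{b\varpi}-e^{\mu\varpi})e^{bt}.
\]
By \eqref{eq:Delta}, the coefficient of \(e^{bt}\) is negative and that of \(e^{at}\) is positive. Thus \(c_1,c_2<0\). This gives the contradiction
\[
0<\phi(\varpi/2)+e^{\mu\varpi/2}\phi(0)
=c_1(e^{a\varpi/2}+e^{\mu\varpi/2})+c_2(e^{b\varpi/2}+e^{\mu\varpi/2})<0.
\]

Assume next that every tangency point is a fold. Since a flight exists, the tangency set is a line. The affine function \(X^2f\) has no zero on this line, so it is constant there. Hence \(X^2f=c_1Xf+c_2f+c_3\). The covectors \(df\) and \(d(Xf)\) are independent and span a plane invariant under the transpose of \(DX\). The eigenvalues on this plane must be \(\mu\pm i\omega\). Therefore \(\phi\) is a constant plus an oscillating term, and \(\Delta\) is again constant.

For (b), note that a multiple real exponent, together with a nonreal root, would make the separated polynomial \(P\) winding. Thus each real exponent is simple. For the same reason, its real part is either strictly the largest or strictly the smallest among the exponents.

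Suppose that there are arches \(\phi_i\) with lengths \(\tau_i\to\infty\). After normalization and passage to a subsequence, \(\phi_i\to\phi\ne0\) in \(\mathcal E_P\), where \(\phi(0)=0\) and \(\phi\ge0\) on \([0,\infty)\). Let \(b\) be the largest real part of an exponent occurring in \(\phi\).

If \(b\) were attained only by nonreal exponents, the leading term of \(\phi\) would be \(t^de^{bt}\) times a nonzero trigonometric polynomial of mean zero. Then \(\phi\) would take negative values. Hence \(b\) is a real exponent. It cannot be the smallest one, since \(ce^{bt}\) does not vanish at \(0\). It is therefore strictly the largest, and its coefficient in \(\phi\) is positive. It follows that all \(\phi_i\) with large \(i\) are positive on a fixed half-line \([t_0,\infty)\), contrary to \(\phi_i(\tau_i)=0\).
\end{proof}

\subsection{The closing equations}

The field of real numbers, expanded by the exponential function and the restricted analytic functions, is an o-minimal structure \(\R_{\mathrm{an},\exp}\) \cite{DM}. Consequently, the number of connected components of the fibers of a definable family is uniformly bounded \cite[Chapter~3]{vdD}.

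List the flight times \(t_1,\dots,t_{2k}\) of a cycle of order \(k\) starting from an upward crossing. Put \(\omega_j=\omega_+\) for odd \(j\) and \(\omega_j=\omega_-\) for even \(j\).

\begin{proposition}\label{prop:box}
There is an integer \(N_{n,k}\) with the following property. For every two-zone system in \(\R^n\) and all \(t_1^0,\dots,t_{2k}^0\ge0\), at most \(N_{n,k}\) crossing limit cycles of order \(k\) satisfy
\[
t_j\ge t_j^0,\qquad \omega_j(t_j-t_j^0)\le2\pi,\qquad j=1,\dots,2k.
\]
\end{proposition}

\begin{proof}
Represent the two fields by matrices of size \(n+1\) acting on \(\widehat p=(p,1)\), and let \(A_j\) be the matrix used in the \(j\)th flight. With \(s_j=t_j-t_j^0\) and \(M_j=e^{t_j^0A_j}\), the closing equations are
\begin{equation}\label{eq:closing}
\widehat p_{j+1}=e^{s_jA_j}M_j\,\widehat p_j,\qquad p_j\in\Sigma,\qquad j\in\mathbb Z/2k\mathbb Z.
\end{equation}
Regard all entries of the \(A_j\) and \(M_j\) as free parameters. Restrict to \(s_j\ge0\) such that the eigenvalues of \(s_jA_j\) have imaginary parts in \([-2\pi,2\pi]\).

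The matrix exponential is definable on this set. Indeed, write a matrix as \(Q(B+N)Q^{-1}\), with \(B\) complex diagonal and \(N\) nilpotent and commuting with \(B\). Its exponential is \(Qe^B\sum_{i\le n}(N^i/i!)\,Q^{-1}\), and \(e^B\) involves only the real exponential and restricted sine and cosine. Thus the solution sets of \eqref{eq:closing} form a definable family. Their numbers of isolated points are bounded by some \(N_{n,k}\).

A crossing limit cycle gives an isolated solution. By transversality, a nearby solution consists of flights and therefore describes a nearby periodic orbit. This orbit must be the cycle itself, so the two solutions coincide. Different cycles give different solutions.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:three} and~\ref{thm:high}]
For \(n=3\), take \(N_k=N_{3,k}\). In a nonwinding zone, \(\omega_jt_j\le2\pi\), either because \(\omega_j=0\) or by Lemma~\ref{lem:times}(a). The single value \(t_j^0=0\) is then sufficient. In a winding zone, \([0,T]\) is covered by at most \(1+\omega_jT\) intervals of length \(2\pi/\omega_j\). Proposition~\ref{prop:box} gives Theorem~\ref{thm:three}(a) and the upper bound in Theorem~\ref{thm:three}(b).

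Under the hypotheses of Theorem~\ref{thm:high}(a), Lemma~\ref{lem:times}(b) shows that finitely many choices of \((t_j^0)\), depending only on \(P_\pm\) and \(k\), cover all cycles. This proves that statement.
\end{proof}

\section{Construction of limit cycles}\label{sec:lower}

\subsection{Aligned flights}

\begin{definition}
A family of flights of one piece is \emph{aligned} if there are a line \(\ell\) and a hyperplane \(\Lambda\) of the section, with \(\ell\subset\Lambda\), such that each flight starts on \(\ell\), ends on \(\Lambda\), and has \(\Pi(\ell)\) transverse to \(\Lambda\) at its endpoint.
\end{definition}

For \(n=3\), one has \(\Lambda=\ell\), and a single cyclic flight is an aligned family. Winding spectra supply arbitrarily large ones.

\begin{lemma}\label{lem:aligned}
If \(P\) is winding, there is \(c_0>0\) such that, for every large \(T\), some piece with polynomial \(P\) has an aligned family of at least \(c_0T\) flights with durations at most \(T\).
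\end{lemma}

\begin{proof}
Take \(\nu_1,r,\nu_2\) as in Definition~\ref{def:winding}. Put \(a=r-\re\nu_1\), \(b=\re\nu_2-r\), and \(\sigma_i=|\im\nu_i|\). Define
\[
\alpha_0(t)=\begin{cases}1-e^{-at}\cos\sigma_1t,&a>0,\\ t,&a=0,\end{cases}
\qquad
\beta_0(t)=\begin{cases}e^{bt}\cos\sigma_2t-1,&b>0,\\ t,&b=0<a,\\ t^2,&a=b=0.\end{cases}
\]
Then \(\alpha=e^{rt}\alpha_0\) and \(\beta=e^{rt}\beta_0\) belong to \(\mathcal E_P\) and vanish at \(0\). Also \(\alpha_0'(0)>0\), and \(\alpha_0>0\) on \((0,\infty)\).

Choose a nonreal root \(\mu+i\omega\), with \(\omega>0\), as follows. Use \(\nu_2\) or its conjugate if \(\nu_2\) is nonreal. Otherwise use \(\nu_1\) or its conjugate if \(\nu_1\) is nonreal. If both are real, use any nonreal root. Put \(t_j=2\pi j/\omega\).

\emph{Arches of length \(t_j\).} Let \(\bar\beta_0\) be obtained from \(\beta_0\) by replacing \(\cos\sigma_2t\) with \(1\). In every case, \(R=\bar\beta_0/\alpha_0\) extends continuously to \([0,\infty)\), tends to infinity, and has positive derivative for large \(t\). Thus there is \(j_0\) such that, for \(j\ge j_0\), one has \(R'(t_j)>0\) and \(R<R(t_j)\) on \([0,t_j)\).

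Moreover, \(\beta_0\le\bar\beta_0\), with equal values and first derivatives at \(0\) and at each \(t_j\). Therefore
\begin{equation}\label{eq:arches}
\phi_j=\frac{\beta(t_j)}{\alpha(t_j)}\,\alpha-\beta
\;\ge\;\alpha\,\bigl(R(t_j)-R\bigr)
\end{equation}
is an arch of length \(t_j\) for every \(j\ge j_0\).

\emph{Normalization.} Let \(\mathcal W\subset\mathcal E_P\) consist of the functions that vanish at \(0\) and whose component for the exponents \(\mu\pm i\omega\) has the form \(\kappa(\phi)e^{\mu t}\cos\omega t\). Both \(\alpha\) and \(\beta\) lie in \(\mathcal W\).

The linear functionals \(\kappa\) and \(h\) are nonzero on \(\mathcal W\). For \(\kappa\), use \(e^{\mu t}\cos\omega t-1\). For \(h\), let \(d\) be the multiplicity of the exponent \(0\), and use \(t^{d-1}\) if \(d>1\) and \(1-e^{\mu t}\cos\omega t\) if \(d=1\).

Fix \(T\), and perturb \(\alpha\) slightly within \(\mathcal W\) so that \(h(\alpha)\kappa(\alpha)\ne0\). Define the \(\phi_j\) by the equality in \eqref{eq:arches}. The finitely many \(\phi_j\) with \(j\ge j_0\) and \(t_j\le T\) remain arches of length \(t_j\). Their coefficients \(\beta(t_j)/\alpha(t_j)\) are distinct, so each of \(h\) and \(\kappa\) vanishes on at most one of them.

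Discard these indices. At least half of the remaining values \(h(\phi_j)\) have a common sign \(c\in\{-1,1\}\). After positive rescaling, the corresponding arches are flights of the model piece \(\mathcal A_c\), starting on the line
\[
\ell=\spn(\alpha,\beta)\cap\mathcal A_c.
\]
Their number is at least \(\omega T/(4\pi)-C\), with \(C\) independent of \(T\).

\emph{Alignment.} Let \(g(\phi)\) be the coefficient of \(e^{\mu t}\sin\omega t\) in \(\phi\), and let \(\Lambda\) be the zero set of \(g\) in the section. For \(\phi\in\mathcal W\),
\begin{equation}\label{eq:phase}
g(\phi^t)=-\kappa(\phi)\,e^{\mu t}\sin\omega t.
\end{equation}
Thus \(\Lambda\) contains \(\ell\) and the endpoints of all the flights.

Let \(\psi\) be a direction vector of \(\ell\). The elements of \(\spn(\alpha,\beta)\) vanishing at \(t_j\) are the multiples of \(\phi_j\). Since \(h(\psi)=0\ne h(\phi_j)\), it follows that \(\psi(t_j)\ne0\). Hence the duration of the flight has nonzero derivative along \(\ell\) at \(\phi_j\). By \eqref{eq:phase} and \(\kappa(\phi_j)\ne0\), so does \(g\circ\Pi\). Therefore \(\Lambda\) is a hyperplane transverse to \(\Pi(\ell)\).
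\end{proof}

\subsection{Decoupling in dimension three}

A gluing that stretches the line of one piece and compresses the line of the other makes the two flights independent. Every combination of aligned flights then closes.

\begin{proposition}\label{prop:glue3}
Let \(n=3\), and suppose that two pieces have aligned families of \(N_+\) and \(N_-\) flights. Put \(N=N_+N_-\). For each \(k\le N\), some gluing has at least
\[
\frac{N(N-1)\cdots(N-k+1)}{k}
\]
hyperbolic crossing cycles of order \(k\). Their flight times are arbitrarily close to those of the given flights.
\end{proposition}

\begin{proof}
Choose affine coordinates \((x,\xi)\) on \(\Sigma_+\) and \((y,\eta)\) on \(\Sigma_-\) in which the two lines are \(\{\xi=0\}\) and \(\{\eta=0\}\). For \(\eps>0\), glue by
\begin{equation}\label{eq:glue3}
\xi=\eps y,\qquad \eta=\eps x.
\end{equation}
Then \((x,y)\) are coordinates on the common plane. Successive crossing points \((x_j,y_j)\) satisfy
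\[
\begin{aligned}
\Pi_+(x_j,\eps y_j)&=(x_{j+1},\eps y_{j+1}),&&j\text{ odd},\\
\Pi_-(y_j,\eps x_j)&=(y_{j+1},\eps x_{j+1}),&&j\text{ even}.
\end{aligned}
\]

Prescribe a \(2k\)-periodic alternating sequence of the given flights. Put \(\mathbf u_j=(x_j,x_{j+1})\) for odd \(j\) and \(\mathbf u_j=(y_j,y_{j+1})\) for even \(j\). Near the prescribed endpoints, the equations take the form
\begin{equation}\label{eq:decoupled}
G_j(\mathbf u_j)=\eps\,R_j(\mathbf u_{j-1},\mathbf u_j,\mathbf u_{j+1},\eps),
\end{equation}
with analytic \(G_j\) and \(R_j\). For odd \(j\), for example, \(G_j(x,x')=\Pi_+(x,0)-(x',0)\).

The endpoints of the \(j\)th flight form a zero of \(G_j\), and alignment says that this zero is nondegenerate. The implicit function theorem gives a locally unique periodic solution for small \(\eps\). Its arcs are flights, so it is a crossing periodic orbit.

A multiplier on the unit circle would give a nonzero bounded solution of the linearization of \eqref{eq:decoupled}. Since each \(DG_j\) is invertible, such a solution satisfies
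\[
\sup_j|\delta\mathbf u_j|\le C\eps\sup_j|\delta\mathbf u_j|.
\]
This is impossible for small \(\eps\). Hence the orbit is hyperbolic.

Label each upward crossing by the flight arriving there and the flight leaving it. There are \(N\) labels, and different labels give different limiting points \((x,y)\). A word of \(k\) distinct labels therefore gives a cycle of order exactly \(k\). Two words give the same cycle only if they differ by a cyclic shift. One small \(\eps\) works for all these finitely many words.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:three}\textup{(b)}]
In a winding zone, apply Lemma~\ref{lem:aligned} with \(T/(4k)\) in place of \(T\). In a nonwinding zone, use the single cyclic flight of Lemma~\ref{lem:short}. For large \(T\), this gives \(N\ge c_1T^{w_++w_-}\), with \(c_1>0\) independent of \(T\). Proposition~\ref{prop:glue3} yields at least \(cT^{k(w_++w_-)}\) hyperbolic cycles of order \(k\), all with period less than \(T\).
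\end{proof}

\subsection{Decoupling in higher dimension}

For \(n\ge4\), one cyclic flight is used to impose the conditions of starting on \(\ell\) and ending on \(\Lambda\). The coordinates adapted to that flight are those of the controller form of linear control theory.

\begin{proof}[Proof of Theorem~\ref{thm:high}\textup{(b)}]
After exchanging the zones if necessary, assume that \(P_+\) is winding. Put \(m=n-1\ge3\). By Lemma~\ref{lem:aligned}, take an upper piece with an aligned family of \(N\) flights, where \(N\) is arbitrarily large. Choose affine coordinates \(x_1,\dots,x_m\) on \(\Sigma_+\) such that \(\ell\) is the \(x_m\)-axis and \(\Lambda=\{x_1=0\}\).

By Lemma~\ref{lem:short}, take a lower piece with a cyclic flight from \(p\) to \(q\). Put \(e=q-p\) and \(M=D\Pi_-(p)\), and take \(p\) as the origin of \(\Sigma_-\). Let \(y_2\) be the linear functional that vanishes on \(e,Me,\dots,M^{m-2}e\) and equals \(1\) on \(M^{m-1}e\). Set \(y_i=y_2\circ M^{i-2}\) for \(2\le i\le m\), and choose \(y_1\) with \(y_1(e)=1\). These are coordinates in which
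\[
\Pi_-(y)=(1,0,\dots,0)+My+O(|y|^2),\qquad (My)_i=y_{i+1}\quad(2\le i\le m-1),\qquad M_{m1}=1.
\]
Glue by
\[
x_1=\eps y_1,\qquad y_i=\eps^{m+i}x_i\quad(2\le i\le m).
\]

Let \(x^j\) be the starting point of the \(j\)th upper flight, and let \(\bar x^j=\Pi_+(x^j)\) be its endpoint. Write the first coordinate of the starting point of the next lower flight as \(\eps^{m+2}u^j\). That point is then
\[
y^j=\bigl(\eps^{m+2}u^j,\;\eps^{m+2}\bar x^j_2,\;\eps^{m+3}\bar x^j_3,\;\dots,\;\eps^{2m}\bar x^j_m\bigr),
\]
and its nonlinear terms in \(\Pi_-\) are \(O(\eps^{2m+4})\). The matching conditions are
\[
\begin{aligned}
\bar x_1^j&=\eps^{m+3}u^j,\\
x_1^{j+1}&=\eps\bigl(1+O(\eps^{m+2})\bigr),\\
\eps^{m+i}x_i^{j+1}&=\eps^{m+i+1}\bar x^j_{i+1}+O(\eps^{2m+4}),\qquad 2\le i\le m-1,\\
\eps^{2m}x_m^{j+1}&=\eps^{m+2}\bigl(u^j+M_{m2}\bar x_2^j\bigr)+O(\eps^{m+3}).
\end{aligned}
\]
Divide the third line by \(\eps^{m+i}\) and the fourth by \(\eps^{m+2}\). Since \(m\ge3\), the resulting system has the form \eqref{eq:decoupled}, with \(\mathbf u_j=(x^j,u^j)\) and
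\[
G_j=\bigl(x_1^j,\dots,x_{m-1}^j,\;\bar x_1^j,\;u^j+M_{m2}\bar x_2^j\bigr).
\]

Each aligned flight determines a nondegenerate zero of \(G_j\). As in the proof of Proposition~\ref{prop:glue3}, every word of \(k\) distinct flights gives a hyperbolic crossing cycle of order \(k\). Hence \(\Hil_k(P_+,P_-)\ge N(N-1)\cdots(N-k+1)/k\) for every large \(N\).
\end{proof}

\section{Attracting cycles and strange attractors}\label{sec:attractors}

\subsection{The H\'enon limit}

The transversality used in Section~\ref{sec:lower} is now replaced, in the upper zone, by a quadratic tangency.

\begin{proposition}\label{prop:henon}
Let \(n=3\). Suppose that the upper piece has a bent flight and the lower piece has a cyclic flight, and let \(b\) be the product of their Jacobians. Then there is a family of gluings, depending on \(\eps\) and \(a\), whose return maps converge to \(F_{a,b}\) as in Theorem~\ref{thm:henon}\textup{(a)}.
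\end{proposition}

\begin{proof}
Normalize the function \(\xi\) of the bent flight so that it equals \(0\) at the starting point and \(1\) at the endpoint. Let \(x\) be a nonzero affine function vanishing at both points. In the coordinates \((x,\xi)\),
\[
\Pi_+(x,\xi)=\Bigl(\alpha_1x+\alpha_2\xi+O(x^2+\xi^2),\;\;1+\alpha_3\xi+\gamma x^2+O(|x\xi|+\xi^2+|x|^3)\Bigr),
\]
where \(\alpha_1\alpha_3\gamma\ne0\). Choose affine coordinates \((y,\eta)\) on \(\Sigma_-\) in which the cyclic flight goes from \((1,0)\) to \((0,0)\), and write
\[
D\Pi_-(1,0)=\begin{pmatrix}\beta_1&\beta_2\\ \beta_3&\beta_4\end{pmatrix},\qquad J=\beta_1\beta_4-\beta_2\beta_3.
\]
Cyclicity gives \(\beta_3\ne0\), and \(b=\alpha_1\alpha_3J\). Glue by
\begin{equation}\label{eq:glueH}
y=(1+\eps^2\rho)\,\xi,\qquad \eta=\eps x.
\end{equation}

An orbit starting at \((x,\xi)=(\eps U,\eps^2V)\) enters the lower zone at
\[
(y-1,\eta)=\eps^2\bigl(\alpha_3V+\gamma U^2+\rho,\;\alpha_1U\bigr)+O(\eps^3).
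\]
It returns at \((x,\xi)=(\eps U',\eps^2V')\), where
\[
\begin{aligned}
U'&=\beta_3(\alpha_3V+\gamma U^2+\rho)+\beta_4\alpha_1U+O(\eps),\\
V'&=\beta_1(\alpha_3V+\gamma U^2+\rho)+\beta_2\alpha_1U+O(\eps).
\end{aligned}
\]
The remainders are analytic in \((U,V,\rho,\eps)\), so they tend to zero with all derivatives on compact sets.

Put \(W=(\beta_1U-\beta_3V)/(\alpha_1J)\) and \(\sigma=\alpha_3\beta_1+\alpha_1\beta_4\). At \(\eps=0\), the map becomes
\[
U'=\beta_3\gamma U^2+\sigma U-bW+\beta_3\rho,\qquad W'=U.
\]
The substitution \(u=-\beta_3\gamma U-\sigma/2\), \(v=-\beta_3\gamma W-\sigma/2\) turns it into \(F_{a,b}\), with
\[
a=\frac{\sigma^2}{4}-\frac{(1+b)\sigma}{2}-\beta_3^2\gamma\rho.
\]
Since \(\beta_3^2\gamma\ne0\), the parameter \(\rho\) can be replaced by \(a\).
\end{proof}

The following statement collects established results on H\'enon-like families. Part~(i) is the theorem of Benedicks and Carleson \cite{BC}, as extended by Mora and Viana \cite{MV}. Part~(ii) is Newhouse's theorem \cite{New} in Robinson's one-parameter form \cite{Rob}, applied to the generic homoclinic tangency that these families unfold near \(a=2\); see \cite[Chapter~6]{PT} and \cite{BP}.

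\begin{proposition}[\cite{BC,MV,New,Rob,PT}]\label{prop:known}
For every sufficiently small \(b>0\), there are a compact set \(K\) of values \((a,u,v)\) and an integer \(r\) such that every smooth one-parameter family sufficiently close to \((F_{a,b})_a\) in \(C^r(K)\) has the following properties.
\begin{enumerate}
\item[(i)] For a set of parameters \(a\) of positive Lebesgue measure, the map has a strange attractor.
\item[(ii)] For a residual subset of some interval of parameters \(a\), the map has infinitely many hyperbolic attracting periodic orbits.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:henon}]
Part~(a) follows from Lemma~\ref{lem:short} and Proposition~\ref{prop:henon}. For part~(b), fix \(b\) small, then fix \(\eps\) small, and apply Proposition~\ref{prop:known} to the return maps of \(Z_{\eps,a}\). Their attracting periodic orbits correspond to attracting crossing limit cycles.
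\end{proof}

\subsection{Infinitely many attracting cycles of simple period}

In system~\eqref{eq:example}, zero divergence makes a long upper flight act as a square root on the distance to the stable plane. The lower flight starts near a visible fold and acts quadratically. The two effects balance at every scale.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put \(A=1-x-z\) and \(B=x+iy\). The upper field is
\[
\dot A=4A,\qquad \dot B=(-2+i)B,\qquad z=1-A-\re B.
\]
Consider a point of \(\Sigma\) with \(B_0=1-A_0+iy_0\) close to \(1\) and \(A_0>0\). Along its orbit,
\[
z(t)=1-A_0e^{4t}-\re\bigl(B_0e^{(-2+i)t}\bigr).
\]
On a fixed time interval, this function is \(C^1\)-close to \(1-e^{-2t}\cos t\), so it is positive for \(t>0\). After a sufficiently long fixed time, the oscillating term and its derivative are small, and \(\dot z<0\) at every zero. Hence there is exactly one positive zero, and it ends a flight.

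Write the duration as \(2\pi j+s\), and put \(\varrho=e^{-4\pi j}\). The return condition gives
\begin{equation}\label{eq:A0}
A_0=\varrho^2e^{-4s}\,\frac{1-\varrho e^{-2s}(\cos s-y_0\sin s)}{1-\varrho^3e^{-6s}\cos s}.
\end{equation}
For large \(j\), the pair \((s,y_0)\) is therefore a system of local coordinates. The flight ends at
\begin{equation}\label{eq:B1}
B_1=\varrho e^{(-2+i)s}\bigl(1+iy_0+O(\varrho^2)\bigr).
\end{equation}

For the lower field, put \(u=y-x\) and \(v=1-3x+y\). Then
\[
\dot z=-u,\qquad \dot u=2v,\qquad \dot v=-3,
\]
so its flights are given by \eqref{eq:cubic}. Near \((x,y)=(0,0)\), the quantities \(r\) and \(\theta=\tau-1\) are analytic coordinates, with
\[
r=y-x+O(|B|^2),\qquad \theta=2y-4x+O(|B|^2).
\]
The arc is a flight when \(r>0\). Since \(x=(1+u-v)/2\) and \(y=(1+3u-v)/2\), formula \eqref{eq:cubic} shows that it ends at a point with
\begin{equation}\label{eq:A2}
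A=\tfrac12\theta(\theta+r)=Q(B)+O(|B|^3),\qquad y=O(|B|),
\end{equation}
where \(B\) is the starting point and \(Q(x+iy)=(2x-y)(5x-3y)\).

Let \(s_*=\arctan(9/2)\). The identity
\[
Q(e^{is})-1=\cos^2s\,(2\tan s-9)(\tan s-1)
\]
shows that \(Q(e^{is})\) has value \(1\) and derivative \(7\) at \(s_*\). Combine \eqref{eq:A0}--\eqref{eq:A2} and divide the equation for \(A\) by \(\varrho^2\). Near \((s_*,0)\), the return map becomes
\[
(s,y_0)\longmapsto\Bigl(s-\tfrac14\log Q\bigl(e^{is}(1+iy_0)\bigr),\;0\Bigr)+O(\varrho),
\]
with a remainder analytic in \((s,y_0,\varrho)\).

At \(\varrho=0\), the point \((s_*,0)\) is fixed, with multipliers \(1-7/4=-3/4\) and \(0\). It continues to an attracting fixed point for every large \(j\). Since \(\sin s_*>\cos s_*\), equation \eqref{eq:B1} gives \(r>0\) at the downward crossing. Thus the fixed point describes a crossing cycle of simple period. Its two flight times are \(2\pi j+s_*+o(1)\) and \(1+o(1)\).
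\end{proof}

\section{Zero-divergence systems with a visible--visible two-fold}\label{sec:twofold}

The class studied in \cite{Fer} has eigenvalues \(-2\mu,\mu\pm i\), with \(\mu>0\), and is equivariant under \(S(x,y,z)=(-y,-x,-z)\). All its tangency points are visible folds, and its focal lines pass through the two-fold. These spectra satisfy \eqref{eq:winding}. The uniqueness proved there must therefore come from the geometric hypotheses. The next result shows what happens when they are weakened.

\begin{corollary}\label{cor:twofold}
Let \(n=3\).
\begin{enumerate}
\item[(a)] For every \(\mu\in(0,1/\sqrt3)\) and every \(N\), there is an \(S\)-equivariant system with eigenvalues \(-2\mu,\mu\pm i\) and a visible--visible two-fold that has at least \(N^2\) hyperbolic crossing cycles of simple period. At least \(N\) of them are symmetric.
\item[(b)] If all tangency points of a system are folds, it has at most \(N_k\) crossing limit cycles of order \(k\), whatever its spectra.
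\item[(c)] For every \(\mu>0\), there are systems with eigenvalues \(-2\mu,\mu\pm i\) in both zones, with a visible--visible two-fold, and with only visible folds as tangency points, that have infinitely many attracting crossing limit cycles. Other systems with these properties have a strange attractor.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use the construction of Lemma~\ref{lem:aligned} with
\[
\alpha=1-e^{-2\mu t},\qquad \beta=e^{\mu t}\cos t-1.
\]
Since \(h(\phi_j)>0\) and \(\kappa(\phi_j)=-1\), no perturbation is needed. The line \(\ell\subset\mathcal A_1\) carries infinitely many aligned flights. It meets the tangency line only at a positive multiple \(p_*\) of \(\alpha/2-\beta\). This point is a visible fold, because
\[
(\alpha/2-\beta)''(0)=1-3\mu^2>0.
\]

Glue this piece to itself by \eqref{eq:glue3}, using the same coordinates on both sections. Extend \(x\) and \(\xi\) to affine functions on the piece, and take \(\Psi_+=(x,-\xi/\eps,f)\) and \(\Psi_-=S\circ\Psi_+\). The glued system is \(S\)-equivariant.

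Select \(N\) flights. For small \(\eps\), the proof of Proposition~\ref{prop:glue3} gives one hyperbolic simple-period cycle for each ordered pair of them. By local uniqueness, the cycles that use the same flight twice are symmetric. The two tangency lines meet at a point fixed by \(S\), whose coordinates \((x,\xi)\) tend to those of \(p_*\) as \(\eps\to0\). This point is a visible fold of \(X\), and by symmetry also of \(Y\).

Part~(b) follows from Lemma~\ref{lem:times}(a) and Proposition~\ref{prop:box}.

For (c), use in both zones the piece of \cite{Fer},
\[
\dot\xi=-2\mu\xi,\qquad \dot y=2\mu y-(1+\mu^2)z+1,\qquad \dot z=y,\qquad f=z.
\]
All its tangency points are visible folds. By \cite[Section~2]{Fer}, its half-return map for \(y>0\) is \((\xi,y)\mapsto(E(y)\xi,-G(y))\). In terms of the duration \(t\in(\pi,2\pi)\),
\[
(1+\mu^2)y=\frac{\cos t-e^{-\mu t}}{\sin t}-\mu,\qquad
(1+\mu^2)G=\mu-\frac{e^{\mu t}-\cos t}{\sin t},\qquad E=e^{-2\mu t}.
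\]
Moreover, \(E'>0\), \(G'>0\), \(EG'=y/G\), and \(G(0^+)>0\).

Every flight with \(\xi\ne0\) is cyclic. Indeed, its displacement \(((E-1)\xi,-G-y)\) is an eigenvector of the derivative only if
\[
(E+G')(E-1)=E'(G+y),
\]
and the two sides have opposite signs. The Jacobian \(-y/G\) tends to zero as \(y\to0\).

To obtain a bent flight, start at \(\xi=(E+G')/E'>0\) and use the affine function \(\xi+y\). Its values at the two endpoints differ by \((1-E)\xi+y+G>0\). Along its level line, the composition with the half-return map has derivative \(E'\xi-E-G'=0\) and second derivative
\[
\frac{E''}{E'}(E+G')-2E'-G''.
\]
The quantity \(1/y\) has a simple zero at \(t=\pi\). Thus \(E\) and \(G/y\) are analytic in \(1/y\) near zero, and the linear term of \(E\) is nonzero. The second derivative is therefore
\[
-\frac{2(e^{\pi\mu}+e^{-2\pi\mu})}{y}+O(y^{-2}),
\]
so the flight is bent for large \(y\).

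Fix such a flight, and choose a cyclic flight with small Jacobian. Propositions~\ref{prop:henon} and~\ref{prop:known} give the required attractors.

It remains to locate the two-fold, for which the coordinates of \eqref{eq:glueH} are used. The lower tangency line separates the endpoints of the cyclic flight. Hence its direction tends to that of the \(x\)-axis as \(\eps\to0\). This axis is the level line used in the bent flight, which is transverse to the upper tangency line. The two tangency lines therefore meet for small \(\eps\), at a visible--visible two-fold.
\end{proof}

\section{Concluding remarks}

In dimension three, the inequality \(\mu(\mu-\lambda)>0\) decides whether the number of crossing limit cycles of a given order is bounded over the systems with prescribed spectra. The number of zones satisfying it determines the exact polynomial growth with the period. No choice of spectra bounds the total number of attracting crossing cycles, and zero divergence does not bound even the number of those with simple period. Global classifications such as that of \cite{Fer} thus depend on the relative position of the two fields, and cannot follow from their eigenvalues alone.

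Three questions are not settled here. The proof gives no usable value of \(N_1\), whose planar counterpart is three. For \(n\ge4\), Theorem~\ref{thm:high} leaves out the nonwinding spectra that are not separated. For \(n\ge4\) and two winding zones, the arguments above place the growth between \(T^k\) and \(T^{2k}\), but do not determine it.

\end{document}
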